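\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Question}[Definition]{Question}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\DeclareMathOperator{\Spec}{Spec}
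\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Group schemes of quotient singularities]
{The Group Schemes of Isolated Quotient Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which finite group schemes $G$ in characteristic $p>0$ act on a smooth germ
with the closed point as a fixed point and freely everywhere else.
Liedtke, Martin, and Matsumoto answered this for linearly reductive $G$.
Without that assumption, we prove the following:
\begin{enumerate}
\item Either $G$ is linearly reductive or $G^\circ$ is unipotent.
\item If $G^\circ$ is unipotent, then it is killed by $p$.
If it is also commutative, then it is a Frobenius kernel $\balpha_{p^n}$ of the
additive group.
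\item A semidirect product $\balpha_{p^n}\rtimes\Gamma$ with a finite group $\Gamma$
occurs in dimension $d$ if and only if $\Gamma$ has a $d$-dimensional
representation on which the norm of each element of prime order vanishes.
\end{enumerate}
This settles the problem in every dimension if $p=2$, and for all $p$ if $G^\circ$
is commutative.
We end with an example showing that non-commutative $G^\circ$ do occur if $p\geq5$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Very small actions}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let
$S=k[[u_1,\dots,u_d]]$ with $d\geq2$.
We write a finite group scheme over $k$ as
$$
 G\,=\,G^\circ\rtimes\Gamma,
$$
where $G^\circ$ is the identity component and $\Gamma=G(k)$.
Following Liedtke, Martin, and Matsumoto \cite{LRQ}, we call a $G$-action on $\Spec S$
\emph{very small} if the closed point has stabiliser $G$ and all other points have
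trivial stabiliser.
The rings $S^G$ arising from such actions are the (isolated)
\emph{quotient singularities}.

The first problem about these singularities is to find the group schemes that occur.
Over the complex numbers, this is the unitary case of the spherical space form
problem, whose solution is presented in \cite{Wolf}.
In \cite{LRQ}, that solution is carried over to linearly reductive group schemes,
which give the \emph{lrq singularities}.

A very small action of any other group scheme is not linearisable
\cite[Proposition 6.4]{LRQ}, so that representation theory alone neither produces nor
excludes such actions.
Examples for the cyclic group $\bC_p$ are due to Artin \cite{ArtinWild},
Peskin \cite{Peskin}, and Lorenzini--Schr\"oer \cite{LS}.
Further examples come from the rational double points
\cite{ArtinRDP, RDP} and from diagonal actions, since every $p$-group acts faithfully
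on $k[[t]]$, see \cite{Camina}.

Our subject is the case where $G$ is not reduced.
The starting point is \cite[Proposition 6.9]{LRQ}: the Lie algebra of $G$ has dimension
at most one, and $G^\circ$ is either $\bmu_{p^n}$ or unipotent.

\subsection{The identity component}
That result leaves open whether $\bmu_{p^n}$ can be combined with a group $\Gamma$
of order divisible by $p$.
It cannot, in any dimension.

\begin{Theorem}[Theorem \ref{thm: dichotomy}]\label{intro: dichotomy}
If $G$ has a very small action, then $G$ is linearly reductive or
$G^\circ$ is unipotent.
\end{Theorem}

There are many unipotent group schemes with a one-dimensional Lie algebra.
Gouthier \cite{GouthierLie} showed that there are $n$ infinitesimal and commutative
ones of length $p^n$, and all of them have generically free
\emph{rational} actions on curves \cite{GouthierRational}.
Only one of them has a very small action.

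\begin{Theorem}[Theorem \ref{thm: unipotent}]\label{intro: unipotent}
Assume that $G$ has a very small action and that $G^\circ$ is unipotent of
length $p^n$.
Then $G^\circ$ is killed by $p$.
If $G^\circ$ is commutative, which is automatic for $p=2$, then
$G^\circ\cong\balpha_{p^n}$.
\end{Theorem}

In particular, the $p$-torsion of an elliptic curve, ordinary or supersingular,
never has a very small action.
This affects one entry in the list of quotient rational double points of \cite{RDP},
see Remark \ref{rem: M2}.

\subsection{The classification}
We say that a representation $\rho:\Gamma\to\GL_d(k)$ has \emph{vanishing norms} if
$$
 1+\rho(g)+\dots+\rho(g)^{\ell-1}\,=\,0
$$
for every $g\in\Gamma$ of prime order $\ell$.
The following is our main result.

\begin{Theorem}[Theorem \ref{thm: main}]\label{intro: main}
Let $G=G^\circ\rtimes\Gamma$ be a finite group scheme and assume that $p=2$ or that
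$G^\circ$ is commutative.
Then $G$ has a very small action in dimension $d$ if and only if
\begin{enumerate}
\item $G$ is linearly reductive and has a very small linear action in dimension $d$, or
\item $G^\circ\cong\balpha_{p^n}$ for some $n\geq0$ and $\Gamma$ has a
$d$-dimensional representation with vanishing norms.
\end{enumerate}
\end{Theorem}

Case (1) is the subject of \cite[Section 3]{LRQ}.
In Case (2), there is no condition on $n$ and none on the way in which $\Gamma$ acts on
$\balpha_{p^n}$.
Here are some consequences, see Section \ref{sec: classification}.
\begin{enumerate}
\item The commutative group schemes with a very small action are the $\bmu_m$ and the
products $\balpha_{p^n}\times P\times\bC_m$, where $P$ is an abelian $p$-group and,
in the second case, $p\nmid m$.
\item If $p$ is odd and $\Gamma$ is an extension of $\SL_2(\FF_{p^a})$ by a
$p$-group, then every $\balpha_{p^n}\rtimes\Gamma$ occurs for a surface singularity.
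\item If $p=2$, then we also determine all representations that occur on the tangent
space.
\item Among the group schemes of Theorem \ref{intro: main}, the linearly reductive ones
are the only ones with finitely many very small actions in dimension $d$.
\end{enumerate}

\subsection{The proofs}
For Theorems \ref{intro: dichotomy} and \ref{intro: unipotent}, we take a point of $G$
with values in $k[x]/(x^N)$ and lift the automorphism that it defines to an automorphism
$\Phi$ over $k[[x]]$.
The contradiction comes from comparing the fixed schemes of $\Phi$ and $\Phi^p$.
Lifting an automorphism in order to compare the fixed points of its iterates is the
idea of Lubin's proof of Sen's theorem \cite{Lubin}.

For the existence part of Theorem \ref{intro: main}, we let $\balpha_{p^n}$ act by
translations whose coefficients are $p^n$-th powers.
To combine these with $\Gamma$, we need a very small $\Gamma$-action that is linear up
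to $p^n$-th powers.
We first construct it modulo a high power of the maximal ideal, removing the fixed
loci of the subgroups of $\Gamma$ one at a time (Section \ref{sec: approximate}).
Then we correct it by an approximation argument in the spirit of Elkik \cite{Elkik}
(Section \ref{sec: exact}).
The Brian\c{c}on--Skoda theorem provides the linear bounds that make these two steps
fit together.

\subsection{Beyond commutative identity components}
If $p$ is odd, then our classification is not complete.
In Section \ref{sec: noncommutative}, we construct very small actions of a
non-commutative infinitesimal group scheme of length $p^3$ for all $p\geq5$.
Theorems \ref{intro: dichotomy} and \ref{intro: unipotent} and the condition on $\Gamma$
apply to non-commutative $G^\circ$ as well, but we do not determine which of these occur.

\section{Generalities on very small actions}
\label{sec: generalities}
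In this section, we fix notation, explain the role of the norms, and prove a general
position lemma that will be used three times.

\subsection{Actions in coordinates}
Let $\mm$ be the maximal ideal of $S$, let $V:=k^d$, and let $u$ be the column vector
with entries $u_1,\dots,u_d$.
For a vector $v$ with entries in $S$, we denote by $I(v)$ the ideal generated by its
entries.
Congruences between vectors are meant entrywise.

A $G$-action on $\Spec S$ for which the closed point has stabiliser $G$ consists of
vectors $\phi_g\in T[[u]]^d$ without constant term, one for each finite $k$-algebra $T$
and each $g\in G(T)$.
They are functorial in $T$ and satisfy $\phi_1=u$ and $\phi_g\circ\phi_h=\phi_{gh}$.
Their linear parts form the \emph{tangent representation} $\rho:G\to\GL(V)$.
The restriction of a very small action to a subgroup scheme is very small.
We will use the following results of \cite[Propositions 6.4 and 6.9]{LRQ}.

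\begin{Proposition}[Liedtke--Martin--Matsumoto]\label{prop: LMM}
Consider a very small action of $G$.
\begin{enumerate}
\item It is linearisable if and only if $G$ is linearly reductive.
\item As a scheme, $G^\circ\cong\Spec k[x]/(x^{p^n})$ for some $n\geq0$.
As a group scheme, $G^\circ$ is unipotent or isomorphic to $\bmu_{p^n}$.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{lem: criterion}
Assume that $\dim\Lie G\leq1$.
An action $\phi$ as above is very small if and only if
\begin{enumerate}
\item $I(\phi_g-u)$ is $\mm$-primary for all $1\neq g\in\Gamma$, and
\item $I(\delta u)$ is $\mm$-primary for the derivation $\delta$ of $S$ defined by a
non-zero element of $\Lie G$, if there is one.
\end{enumerate}
\end{Lemma}

\begin{proof}
The stabiliser of a geometric point is a finite group scheme over an algebraically closed
field.
It is trivial if and only if its group of rational points and its Lie algebra are both
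trivial.
For the points outside the closed point, these two conditions are (1) and (2).
\end{proof}

\subsection{Representations with vanishing norms}
Let $g\in\Gamma$ have prime order $\ell$.
If $\ell\neq p$, then its norm vanishes on $V$ if and only if $1$ is not an eigenvalue of
$\rho(g)$.
If $\ell=p$, then its norm is $(\rho(g)-1)^{p-1}$.
The next lemma follows from the known fact that a very small action has no invariant
coordinate, see \cite[Lemma 3.3]{LS}.

\begin{Lemma}\label{lem: norms}
The tangent representation of a very small action of a finite group has vanishing norms.
\end{Lemma}

\begin{proof}
Suppose that $g$ has prime order $\ell$ and non-zero norm.
Then there is a linear form $\lambda$ such that the $g$-invariant function
$\sum_{i<\ell}\lambda\circ\phi_{g^i}$ is not in $\mm^2$.
If we take it as one of the coordinates, then we see that the fixed scheme of $g$ is cut
out by $d-1$ equations.
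Thus, it has positive dimension, a contradiction.
\end{proof}

For a subgroup $H\subseteq\Gamma$, let $Z^1(H,V)$ be the space of maps $z:H\to V$ with
$z_{gh}=z_g+\rho(g)z_h$.
Our construction will use the vanishing of norms only through the following inequality.

\begin{Lemma}\label{lem: cocycles}
If $\rho$ has vanishing norms, then $\dim Z^1(H,V)\geq d$ for every subgroup $H\neq1$.
\end{Lemma}

\begin{proof}
With $h^i:=\dim H^i(H,V)$, we have $\dim Z^1(H,V)=d-h^0+h^1$.
If $H$ contains an element of prime order $\ell\neq p$, then $h^0=0$ and we are done.
Otherwise, $H$ is a $p$-group and the minimal injective resolution of $V$ starts with
$$
 0\,\to\, V\,\to\, k[H]^{h^0}\,\to\, k[H]^{h^1}.
$$
Restrict it to a subgroup $C$ of order $p$.
If $h^0>h^1$, then $V$ is the kernel of a map $k[C]^a\to k[C]^b$ with $a>b$.
Matrices over $k[C]\cong k[t]/(t^p)$ have a Smith normal form, so $V$ contains a copy of
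$k[C]$.
But the norm does not vanish on $k[C]$.
\end{proof}

\subsection{General position}
By a \emph{place} of $S$, we mean an absolute value on $\Frac S$ that comes from a discrete
valuation and satisfies $|f|\leq1$ on $S$ and $|f|<1$ on $\mm$.
For a vector $v$, we let $|v|$ be the maximum over its entries, and we always write
$$
 r\,:=\,|u|\,<\,1.
$$
If $\mm^b\subseteq I(v)$, then $|v|\geq r^b$ at every place.
We need two standard facts, which hold for power series rings over arbitrary fields.
\begin{itemize}
\item[(A)] The residue field of a place has transcendence degree at most $d-1$ over the
ground field.
This is Abhyankar's inequality \cite{Abhyankar}.
\item[(B)] If $|v|\geq r^b$ at every place, then $\mm^{db}\subseteq I(v)$.
Indeed, $\mm^b$ lies in the integral closure of $I:=I(v)$ by the valuative criterion
\cite[Section 6.8]{HS}, and $\overline{I^d}\subseteq I$ by the Brian\c{c}on--Skoda theorem
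for regular local rings \cite{LT}.
\end{itemize}

\begin{Lemma}\label{lem: general}
Let $v_0,v_1,\dots,v_s\in S^L$ and $b\geq1$.
Assume that, at each place, one of the following holds.
\begin{enumerate}
\item We have $|v_0|\geq r^b$ and $|v_0|>|v_j|$ for all $j\geq1$.
\item There are a subspace $Z\subseteq k^L$ of dimension at least $d$ and an $f\in S$ with
$|f|\geq r^b$, such that $fZ\subseteq Sv_1+\dots+Sv_s$.
\end{enumerate}
Then there exist $t_1,\dots,t_s\in k$ with
$\mm^{db}\subseteq I(v_0+\sum_j t_jv_j)$.
\end{Lemma}

\begin{proof}
First, let the $t_j$ be indeterminates.
Set $S':=k(t_1,\dots,t_s)[[u]]$ and $v:=v_0+\sum t_jv_j$.
We claim that $|v|\geq r^b$ at every place of $S'$.
Such a place restricts to a place of $S$, whose valuation ring and residue field we denote by
$\OO$ and $\kappa$.
In Case (1), the claim is clear.

In Case (2), choose a linear map $\pi:k^L\to k^d$ with $\pi(Z)=k^d$.
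The module $\Lambda:=\sum_{j\geq1}\OO\,\pi v_j$ contains $f\OO^d$, so it is free of rank $d$.
After renumbering, $\pi v_1,\dots,\pi v_d$ is a basis.
Write $\pi v_j=\sum_{i=1}^d a_{ij}\,\pi v_i$, where $a_{ij}\in\OO$ for $j\geq1$ and
$a_{i0}\in\Frac S$.
Suppose that $|v|<r^b$.
Then $|\pi v|<|f|$, and $f\OO^d\subseteq\Lambda$ gives
$$
 \Big|\,a_{i0}+t_i+\sum_{j>d}a_{ij}t_j\,\Big|\,<\,1
 \qquad\text{for } i=1,\dots,d.
$$
Hence, $a_{i0}\in\OO$, and in the residue field of the place of $S'$ we have
$t_1,\dots,t_d\in\kappa(t_{d+1},\dots,t_s)$.
By (A), this field has transcendence degree at most $s-1$ over $k$.
But the $t_j$ remain algebraically independent in the residue field.
This contradiction proves the claim.

By (B), we have $\mm^{db}S'\subseteq I(v)$.
Modulo $\mm^{db+1}$, this inclusion is expressed by finitely many identities with
coefficients in $k(t_1,\dots,t_s)$.
They can be specialised at a general point of $k^s$, and Nakayama's lemma finishes the proof.
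\end{proof}

\section{The identity component}
\label{sec: identity}
In this section, we prove Theorems \ref{intro: dichotomy} and \ref{intro: unipotent}.
Both follow from one lemma on the $p$-th iterate of a family of automorphisms.

\subsection{Fixed schemes of iterates}
Let $\Phi\in k[[x,u]]^d$ satisfy $\Phi(x,0)=0$, where $x$ is a single variable.
We denote by $J(x)$ its Jacobian matrix with respect to $u$ at $u=0$, and by $\Phi^i$ its
$i$-th iterate in $u$, with $x$ as a parameter.

\begin{Lemma}\label{lem: iterate}
Assume that $\Phi-u=x^a\Theta$ and $\Phi^p-u=x^bE$ for some $a,b\geq0$ and
$\Theta,E\in k[[x,u]]^d$, and that $I(\Theta(0,u))$ is $\mm$-primary.
Then there is a $d\times d$ matrix $B$ over $k[[x,u]]$ with
$$
 E\,=\,B\,\Theta\qquad\text{and}\qquad x^b\,B(x,0)\,=\,x^a\,(J(x)-1)^{p-1}.
$$
\end{Lemma}

\begin{proof}
By Taylor expansion, $\Phi^i(\Phi)-\Phi^i(u)=A_i\cdot(\Phi-u)$ for a matrix $A_i$ with
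$A_i(x,0)=J^i$.
Summing over $0\leq i<p$, we find
$$
 x^bE\,=\,x^aA\,\Theta,\qquad\text{where }
 A(x,0)\,=\,\sum_{i<p}J^i\,=\,(J-1)^{p-1}.
$$
The elements $\Theta_1,\dots,\Theta_d,x$ are a system of parameters of $k[[x,u]]$ and thus a
regular sequence.
Hence, $x$ is not a zero divisor modulo $I(\Theta)$, and we can write $E=B\Theta$.
Now, the rows of $x^bB-x^aA$ are relations among the members of a regular sequence.
Therefore, their entries lie in $I(\Theta)$, and they vanish at $u=0$.
\end{proof}

\subsection{The multiplicative case}

\begin{Theorem}\label{thm: dichotomy}
The group scheme $\bmu_p\times\bC_p$ has no very small action.
Consequently, if $G$ has a very small action, then $G$ is linearly reductive or $G^\circ$ is
unipotent.
\end{Theorem}

\begin{proof}
Suppose that $\bmu_p\times\bC_p$ has a very small action and let $\sigma$ generate $\bC_p$.
By Proposition \ref{prop: LMM}, we may assume that $\bmu_p$ acts diagonally.
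Its weights are non-zero, and we represent them by integers $1\leq w_i\leq p-1$.
Set
$$
 M(x)\,:=\,\diag\big((1+x)^{w_1},\dots,(1+x)^{w_d}\big)
 \qquad\text{and}\qquad \Phi\,:=\,\phi_\sigma(M(x)u).
$$
Modulo $x^p$, this is the action of the point $(1+x,\sigma)$, whose $p$-th power is trivial.
Thus, $\Phi^p-u=x^pE$ for some $E$.

The matrix $\rho(\sigma)$ preserves the weight spaces of $\bmu_p$, so it commutes with $M(x)$.
Hence, $J^p=M(x)^p=\diag((1+x^p)^{w_i})$, and the linear part of $E(0,u)$ is $\diag(w_i)$.
Lemma \ref{lem: iterate} applies with $a=0$, because $\Theta(0,u)=\phi_\sigma-u$.
Comparing the linear parts of $E=B\Theta$ at $x=0$, we get
$$
 \diag(w_1,\dots,w_d)\,=\,B(0,0)\cdot(\rho(\sigma)-1).
$$
This is impossible, since the left hand side is invertible and $\rho(\sigma)-1$ is nilpotent.

Now, let $G$ have a very small action and assume that $G^\circ$ is not unipotent.
Then $G^\circ\cong\bmu_{p^n}$ with $n\geq1$.
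An element of order $p$ of $\Gamma$ would centralise $\bmu_p\subseteq G^\circ$, because
$\Aut(\bmu_p)$ has order $p-1$.
So $p\nmid|\Gamma|$ by the first part, and $G$ is linearly reductive.
\end{proof}

Rational double points that are not quotient singularities were found in \cite{RDP}.
The theorem gives a criterion for this behaviour in all dimensions and characteristics.

\begin{Corollary}
Let $X'$ be an lrq singularity by $\bmu_{p^n}$ with $n\geq1$.
Let $\Gamma'$ be a finite group of order divisible by $p$ that acts on $X'$, freely outside the
closed point.
Then $X'/\Gamma'$ is not a quotient singularity by any finite group scheme.
\end{Corollary}

\begin{proof}
Suppose that $X'/\Gamma'\cong\Spec S^G$ for a very small action.
The punctured spectra of $X'$ and of $S^{G^\circ}$ are universally homeomorphic to that of $S$,
so both are universal \'etale covers of the punctured spectrum of $S^G$.
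Thus, $X'\cong\Spec S^{G^\circ}$ and $\Gamma\cong\Gamma'$.
An lrq singularity determines the group scheme of each of its presentations as a quotient
singularity \cite[Theorem 8.1]{LRQ}.
Hence, $G^\circ\cong\bmu_{p^n}$, contradicting Theorem \ref{thm: dichotomy}.
\end{proof}

\subsection{The unipotent case}
Let $G=\Spec k[x]/(x^N)$ be an infinitesimal group scheme with $N=p^n>1$.
Let $\Dist(G)$ be the Hopf algebra dual to $k[x]/(x^N)$, and let $D_0=1,D_1,\dots,D_{N-1}$ be the
basis dual to the powers of $x$.
Then $D_1$ spans $\Lie G$, and $G(T)$ is the set of group-like elements of $\Dist(G)\otimes T$.
The group law is $x+y$ up to terms of higher degree.
Therefore,
\begin{equation}\label{eq: triangular}
 D_iD_j\,\in\,\binom{i+j}{i}D_{i+j}\,+\sum_{0<l<i+j}kD_l
 \qquad(i,j>0,\ i+j<N).
\end{equation}
If $l>1$ is not a power of $p$, then $\binom{l}{i}\neq0$ in $k$ for some $0<i<l$.
So $\Dist(G)$ is generated by the $D_{p^j}$ with $j<n$.

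\begin{Theorem}\label{thm: unipotent}
Let $G$ be a connected and unipotent group scheme of length $p^n$ with a very small action, and
let $\rho$ be the tangent representation.
\begin{enumerate}
\item For every $k$-algebra $T$ and every $g\in G(T)$, we have $g^p=1$ and $(\rho(g)-1)^{p-1}=0$.
\item If $G$ is commutative, then $G\cong\balpha_{p^n}$.
\item If $p=2$, then $G\cong\balpha_{2^n}$ and $\rho$ is trivial.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume $n\geq1$ and use the above notation.
Set
$$
 \gamma\,:=\,\sum_{i<N}D_i\,x^i\,\in\,\Dist(G)[x]
 \qquad\text{and}\qquad
 \Phi\,:=\,\sum_{i<N}x^i\,D_iu\,\in\,k[[x,u]]^d.
$$
Modulo $x^N$, the element $\gamma$ is the universal point of $G$ and $\Phi$ is its action.
Since $G$ fixes the closed point, we have $\Phi(x,0)=0$.
Moreover, $\Phi-u=x\Theta$, where $\Theta(0,u)=D_1u$ generates an $\mm$-primary ideal by
Lemma \ref{lem: criterion}.
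As $G$ is unipotent, we may choose the coordinates so that $J(x)-1$ is strictly upper triangular
modulo $x^N$.
Its entries are polynomials of degree less than $N$, so $J(x)-1$ itself is strictly upper
triangular.

\medskip\noindent
\textbf{Claim:} We have $\gamma^p\equiv1\pmod{x^{N+1}}$.
\medskip

\textit{Proof of the Claim:}
We work over $T:=k[x]/(x^{N+1})$.
In any associative $T$-algebra, we have
\begin{equation}\label{eq: ppower}
 (y+x^Nz)^p\,=\,y^p+p\,x^Nz\,=\,y^p\qquad\text{whenever } y\equiv1\pmod x.
\end{equation}
The coproduct of $\gamma$ is congruent to $\gamma\otimes\gamma$ modulo $x^N$.
By \eqref{eq: ppower}, it follows that $\gamma^p$ is group-like over $T$.
Thus, it is a point of $G(T)$, and we let $h\in xT$ be its coordinate.
Next, the $T$-linear operator $f\mapsto f\circ\Phi$ on $T[[u]]$ is congruent modulo $x^N$ to the
operator defined by $\gamma$.
By \eqref{eq: ppower} again, its $p$-th power is the operator defined by $\gamma^p$.
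In other words,
$$
 \Phi^p\,\equiv\,\Phi(h,u)\pmod{x^{N+1}}.
$$
Suppose that $h=cx^b+\dots$ with $c\neq0$ and $1\leq b\leq N$.
Then $\Phi^p-u=x^bE$ with $E(0,u)=c\,D_1u$.
Let $B$ be the matrix of Lemma \ref{lem: iterate}.
The rows of $B(0,u)-c$ are relations among the entries of $D_1u$, which form a regular sequence.
Hence, $B(0,0)$ is the scalar matrix $c$, and $\det B(x,0)\neq0$.
But $x^bB(x,0)=x(J-1)^{p-1}$ is nilpotent.
This contradiction shows that $h=0$, which is the Claim.

\medskip
Read modulo $x^N$, the Claim says that the universal point is killed by $p$.
It also shows that Lemma \ref{lem: iterate} applies with $a=1$ and $b=N+1$, which gives
$(J-1)^{p-1}\equiv0\pmod{x^N}$.
This proves (1).

If $G$ is commutative, then $\gamma^p=\sum_iD_i^p\,x^{ip}$.
By the Claim, $D_i^p=0$ for $0<i\leq N/p$, and this range contains all the generators $D_{p^j}$.
Hence, every element of the augmentation ideal of $\Dist(G)$ has $p$-th power zero, that is, the
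Verschiebung of $G$ is zero.
Such infinitesimal group schemes correspond to finite-dimensional $k[F]$-modules on which $F$ is
nilpotent, so they are products of group schemes of the form $\balpha_{p^i}$, see
\cite[Chapitre IV, \S3, no.~6]{DG}.
Since $\dim\Lie G=1$, there is only one factor, which proves (2).

Finally, a group in which all squares are trivial is commutative.
So (3) follows from (1) and (2).
\end{proof}

\begin{Remark}\label{rem: M2}
Let $\bM_2$ be the $p$-torsion of a supersingular elliptic curve.
It is killed by $p$, but it is not isomorphic to $\balpha_{p^2}$, so it has no very small action.
(This is why the Claim is needed modulo $x^{N+1}$ and not only modulo $x^N$.)

In \cite{RDP}, the rational double point $E_8^1$ in characteristic $3$ is listed as a quotient
singularity by $\bM_2$, see also \cite[Remark 6.10]{LRQ}.
By Theorem \ref{thm: unipotent}, the stabiliser of the closed point in such a presentation is a
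proper subgroup scheme of $\bM_2$.
Thus, that entry has to be read with the closed point being fixed only set-theoretically.
Actions of this weaker kind do exist.
For example, if $p=2$, then $\bM_2=\Spec k[x]/(x^4)$ has the group law $x+y+x^2y^2$ and acts by
$$
 u_i\,\mapsto\,\frac{u_i+x^2}{1+x^3+xu_i},
$$
compare \cite{GT}.
Here, $D_1u_i=u_i^2$, so the action is free outside the closed point, whose stabiliser is
$\balpha_2$.
\end{Remark}

\section{Approximate actions}
\label{sec: approximate}
In this section, we construct actions of a finite group modulo a high power of $\mm$ that are linear
up to $q$-th powers and have small fixed schemes.
We fix a group $\Gamma$ of order $\nu$ and a representation $\rho:\Gamma\to\GL(V)$.
The letter $q$ always denotes a power of $p$ with $q>1$, and we set
$S_q:=k[[u_1^q,\dots,u_d^q]]$, which is the ring of $q$-th powers in $S$.

\begin{Definition}
A \emph{system of level $q$} is a family $\phi=(\phi_g)_{g\in\Gamma}$ of vectors
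$$
 \phi_g\,=\,\rho(g)u+c_g,\qquad c_g\in(\mm\cap S_q)\otimes V.
$$
Its \emph{defect} is $\omega(g,h):=\phi_g\circ\phi_h-\phi_{gh}\in S_q\otimes V$.
We say that $\phi$ has \emph{precision} $M$ if $\omega\equiv0\pmod{\mm^M}$.
For a subgroup $H$, we set $I_H(\phi):=\sum_{h\in H}I(\phi_h-u)$.
\end{Definition}

A system of level $q$ also has every smaller level.
The $\phi_g$ are invertible for composition, so precision $M$ implies $\phi_1\equiv u\pmod{\mm^M}$.
In particular, a system with defect zero is an action with tangent representation $\rho$.

The level makes perturbations behave linearly: if $v,w\in\mm\otimes V$ and $f\in S_q$, then
\begin{equation}\label{eq: linear}
 f(v+w)\equiv f(v)\quad\text{and}\quad \phi_g(v+w)\equiv\phi_g(v)+\rho(g)w
\end{equation}
modulo $(w_1^q,\dots,w_d^q)S_q$.

\begin{Proposition}\label{prop: approximate}
Assume that $\rho$ has vanishing norms.
Then, for every $q$, there exist an $m\geq1$ and a system $\phi$ of level $q$ and precision $qm$, such
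that $\mm^m\subseteq I(\phi_g-u)$ for all $g\neq1$.
\end{Proposition}

\begin{proof}
List the non-trivial subgroups $H_1,H_2,\dots$ of $\Gamma$ so that their orders do not increase.
We prove the following by induction on $l$.
\begin{itemize}
\item[$(*_l)$] For every $q$, there exist an $m\geq1$ and a system $\phi$ of level $q$ and precision
$qm$, such that $\mm^m\subseteq I_{H_i}(\phi)$ for all $i\leq l$.
\end{itemize}
This suffices by Nakayama's lemma, because
$I_{\langle g\rangle}(\phi)\subseteq I(\phi_g-u)+\mm^{qm}$.
The linear action satisfies $(*_0)$.

Assume $(*_{l-1})$, set $H:=H_l$, and let $q'$ be the level for which we want to prove $(*_l)$.
Choose $q\geq d\nu^2q'$, and let $\phi$ and $m$ be given by $(*_{l-1})$ for the level $q^2$.
Thus, $\phi$ has precision $q^2m$.

\medskip\noindent
\textbf{Step 1: A space of perturbations.}
Let $W$ be the vector space of families $X=(X_g)_{g\in\Gamma}$ with $X_g\in V$.
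It has coordinates $X_{g,i}$ and the $\Gamma$-action $(hX)_g:=X_{gh}$.
We regard $\phi$ as an $S$-valued point of $W$, so that $h\phi=(\phi_{gh})_g$.
Let $P$ be the finite-dimensional $k$-vector space of $H$-invariant polynomials in the $X_{g,i}^q$, all
of whose monomials have degree between $qm$ and $q\nu(m+\nu)$ in the $X_{g,i}$.

Choose a set $\Sigma\ni1$ of representatives of $H\backslash\Gamma$.
For $\sigma\in\Sigma$ and $g\in\Gamma$, write $\sigma g=\eta(\sigma,g)\,\sigma^g$ with
$\eta(\sigma,g)\in H$ and $\sigma^g\in\Sigma$.
For $F\in S\otimes P$ and $z\in Z^1(H,V)$, we use the formula for corestriction and define
$$
 e_g(F,z)\,:=\,\sum_{\sigma\in\Sigma}F(\sigma g\phi)\cdot\rho(\sigma)^{-1}z_{\eta(\sigma,g)}
 \,\in\,S\otimes V\qquad(g\in\Gamma).
$$
This expression is $S$-linear in $F$.
Let $\mathcal{E}$ be the $k$-span of the families $e(F,z)$ with $F\in P$.
The entries of the members of $\mathcal{E}$ lie in $\mm^{qm}\cap S_q$, and every $e\in\mathcal{E}$
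satisfies
\begin{equation}\label{eq: cocycle}
 e_{gh}\,\equiv\,e_g\circ\phi_h+\rho(g)e_h\pmod{\mm^{q^2m}}.
\end{equation}
Indeed, $\eta(\sigma,gh)=\eta(\sigma,g)\eta(\sigma^g,h)$ and
$\sigma^{-1}\eta(\sigma,g)=g(\sigma^g)^{-1}$ imply
$$
 \rho(\sigma)^{-1}z_{\eta(\sigma,gh)}\,=\,
 \rho(\sigma)^{-1}z_{\eta(\sigma,g)}+\rho(g)\rho(\sigma^g)^{-1}z_{\eta(\sigma^g,h)}.
$$
Multiply by $F(\sigma gh\phi)$ and sum over $\sigma$.
The first summands give $e_g\circ\phi_h$ modulo $\mm^{q^2m}$, since
$F(\sigma gh\phi)\equiv F(\sigma g\phi)\circ\phi_h$.
The second summands give $\rho(g)e_h$, since $F(\sigma gh\phi)=F(\sigma^gh\phi)$ by $H$-invariance.

For every $e\in\mathcal{E}$, the family $\phi+e$ is a system of level $q$.
It has precision $q^2m$, because \eqref{eq: linear} and \eqref{eq: cocycle} give
$$
 (\phi_g+e_g)\circ(\phi_h+e_h)\,\equiv\,\phi_g\circ\phi_h+\rho(g)e_h+e_g\circ\phi_h
 \,\equiv\,\phi_{gh}+e_{gh}
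$$
modulo $\mm^{q^2m}$.
Since $e\equiv0\pmod{\mm^{m+1}}$, Nakayama's lemma shows that we still have
$\mm^m\subseteq I_{H_i}(\phi+e)$ for $i<l$.

\medskip\noindent
\textbf{Step 2: A general perturbation.}
Let $v_0:=(\phi_h-u)_{h\in H}$, and let $v_1,\dots,v_s$ be the vectors $(e_h)_{h\in H}$, where $e$ runs
through a basis of $\mathcal{E}$.
We check the assumption of Lemma \ref{lem: general} with $b:=q\nu^2m$.
Fix a place.
If $|v_0|\geq r^m$, then we are in Case (1), as $|v_j|\leq r^{qm}$.

Assume that $|v_0|<r^m$.
The set of $g\in\Gamma$ with $|\phi_g-u|<r^m$ is a subgroup, because
$$
 |\phi_{gh}-u|\,\leq\,\max\big(|\omega(g,h)|,\,|\phi_g\circ\phi_h-\phi_g|,\,|\phi_g-u|\big)
$$
and $|\phi_g\circ\phi_h-\phi_g|\leq|\phi_h-u|$.
This subgroup contains $H$.
It is none of the $H_i$ with $i<l$, since $\mm^m\subseteq I_{H_i}(\phi)$, and so it is equal to $H$.
Thus, for each $g\notin H$, we can choose an index $i(g)$ with $|\phi_{g,i(g)}-u_{i(g)}|\geq r^m$.
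Choose also $j$ with $|u_j|=r$ and set
$$
 F\,:=\,\prod_{h\in H}\Big(X_{h,j}^m\prod_{g\notin H}\big(X_{h,i(g)}-\phi_{g,i(g)}\big)\Big)^q
 \,\in\,S\otimes P.
$$
The factor with $h=1$ shows that $F(g\phi)=0$ for all $g\notin H$.
Therefore, only $\sigma=1$ contributes to $e_h(F,z)$ for $h\in H$, and
$$
 e_h(F,z)\,=\,F(\phi)\cdot z_h.
$$
Hence, $F(\phi)\cdot Z^1(H,V)\subseteq Sv_1+\dots+Sv_s$.
Since $|\phi_h-u|<r^m$ for $h\in H$, we have
$$
 |F(\phi)|\,\geq\,r^{q|H|m(1+\nu-|H|)}\,\geq\,r^b.
$$
By Lemma \ref{lem: cocycles}, we are in Case (2).

Lemma \ref{lem: general} now provides an $e\in\mathcal{E}$ with $\mm^{m'}\subseteq I_H(\phi+e)$, where
$m':=dq\nu^2m\geq m$.
The system $\phi+e$ has level $q\geq q'$ and precision $q^2m\geq q'm'$.
This proves $(*_l)$.
\end{proof}

\section{From approximate actions to actions}
\label{sec: exact}
In this section, we show that a system can be corrected to an action of the same level, once its
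precision is large compared to its fixed schemes.
It is essential that the required precision is linear in $m$.
We keep the notation of Section \ref{sec: approximate}.

\begin{Lemma}\label{lem: separate}
Let $\phi$ be a system of precision $m+1$ with $\mm^m\subseteq I(\phi_g-u)$ for all $g\neq1$, where
$m\geq1$.
For each place, there is a polynomial $F\in S[X_1,\dots,X_d]$, all of whose monomials have degree between
$m$ and $m+\nu$, such that
$$
 F(\phi_g)=0\quad\text{for all } g\neq1\qquad\text{and}\qquad|F(\phi_1)|\geq r^{\nu m}.
$$
\end{Lemma}

\begin{proof}
Choose $j$ with $|u_j|=r$ and $i(g)$ with $|\phi_{g,i(g)}-u_{i(g)}|\geq r^m$.
Since $|\phi_1-u|<r^m$, we can take $F:=X_j^m\prod_{g\neq1}(X_{i(g)}-\phi_{g,i(g)})$.
\end{proof}

\begin{Proposition}\label{prop: exact}
Let $m\geq1$, and let $\phi$ be a system of level $q$ and precision
$$
 M\,\geq\,(2d+2)\,d\nu q\,m,
$$
such that $\mm^m\subseteq I(\phi_g-u)$ for all $g\neq1$.
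Then there is a very small $\Gamma$-action of level $q$ that is congruent to $\phi$ modulo $\mm^{m+1}$.
\end{Proposition}

\begin{proof}
Set $R:=S_q$ and let $\nn$ be its maximal ideal, so that $R\cap\mm^{qa}=\nn^a$.

\medskip\noindent
\textbf{Step 1: Parameters that are traces.}
Write $\Tr f:=\sum_gf\circ\phi_g$.
If $F$ is as in Lemma \ref{lem: separate}, then $F(\phi_1)=\sum_gF(\phi_g)$ is an $S$-linear combination of
the traces of the monomials in $u$ of degree between $m$ and $m+\nu$.
Apply Lemma \ref{lem: general} to $v_0=0$ and to the products of these traces with the standard basis vectors
of $V$.
We obtain $\theta_1,\dots,\theta_d\in\mm^m$ with
$\mm^{d\nu m}\subseteq(\Tr\theta_1,\dots,\Tr\theta_d)$.
Set
$$
 y_i\,:=\,(\Tr\theta_i)^q\,=\,\Tr(\theta_i^q)\qquad\text{and}\qquad\qq\,:=\,(y_1,\dots,y_d)R.
$$
Then $\nn^{d\nu m}\subseteq\qq\subseteq\mm^{m+1}$, and hence $R\cap\mm^M\subseteq\qq^{2d+2}$.
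So the defect of $\phi$ and the differences $y_i\circ\phi_g-y_i$ vanish modulo $\qq^{2d+2}$.

Let $A:=k[y_1,\dots,y_d]$, $\bar A:=A/(y)^{d+1}$, and $\bar R:=R/\qq^{d+1}$.
The $y_i$ are a system of parameters of $R$, so $\bar R$ is free over $\bar A$.
Composition with the $\phi_g$ is an $\bar A$-linear right action of $\Gamma$ on $\bar R$.
For an $\bar A$-module $N$, we consider
$$
 \mathcal{T}(N)\,:=\,\bar R\otimes_{\bar A}N\otimes_kV.
$$
This is a $\Gamma$-bimodule, with the left action on $V$ and the right action on $\bar R$.
We turn it into a $\Gamma$-module by conjugation.
The functor $\mathcal{T}$ is exact.
Multiplication by $y_i$ on $\mathcal{T}(N)$ is the sum of the $\Gamma$-conjugates of multiplication by
$\theta_i^q$.
Therefore, it induces zero on the Tate cohomology $\widehat H^*(\Gamma,\mathcal{T}(N))$, see
\cite[Chapter XII, Section 2]{CE}.

\medskip\noindent
\textbf{Step 2: A vanishing statement.}
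Set $N_a:=(y)^a/(y)^{a+d+1}$, so that $\mathcal{T}(N_a)=(\qq^a/\qq^{a+d+1})\otimes V$.
We claim that the natural map
\begin{equation}\label{eq: vanishing}
 H^2(\Gamma,\mathcal{T}(N_a))\,\to\,H^2(\Gamma,\mathcal{T}(N_{a-d}))
\end{equation}
is zero for $a\geq d$.

For a non-empty $K\subseteq\{1,\dots,d\}$, let $A_K$ be the graded ring obtained from $A$ by inverting the
$y_i$ with $i\in K$.
Consider the $\bar A$-modules
$$
 C_a^j\,:=\,\bigoplus_{|K|=j+1}(A_K)_{\geq a}/(A_K)_{\geq a+d+1}.
$$
The \v{C}ech computation of the cohomology of $\OO_{\PP^{d-1}}(s)$ for $s\geq0$ shows that
$$
 0\,\to\,N_a\,\to\,C_a^0\,\to\,\dots\,\to\,C_a^{d-1}\,\to\,0
$$
is exact for $a\geq0$.
Thus, $H^2(\Gamma,\mathcal{T}(N_a))$ has a natural filtration with $d$ graded pieces, which are subquotients
of the groups $\widehat H^{2-j}(\Gamma,\mathcal{T}(C_a^j))$.
Let $i\in K$.
On the summand indexed by $K$, the natural map $C_a^j\to C_{a-1}^j$ is multiplication by $y_i^{-1}$, followed by
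the endomorphism $y_i$ of the target.
By Step 1, it induces zero on Tate cohomology.
Hence, the map $N_a\to N_{a-1}$ induces zero on all graded pieces, and a composition of $d$ such maps induces
zero on $H^2$.
This proves the claim.

\medskip\noindent
\textbf{Step 3: The iteration.}
Let $a\geq2d+2$, and let $\psi$ be a system of level $q$ with $\psi\equiv\phi\pmod{\qq^{d+2}}$, whose defect
$\omega$ vanishes modulo $\qq^a$.
For $a=2d+2$, we can take $\psi=\phi$.
By \eqref{eq: linear}, we have $f\circ\psi_g\equiv f\circ\phi_g\pmod{\qq^{d+2}}$ for all $f\in R$, and in
particular $y_i\circ\psi_g\equiv y_i$.
So composition with $\psi_g$ induces the given right action on every $\mathcal{T}(N_b)$.

Expanding $(\psi_g\circ\psi_h)\circ\psi_l=\psi_g\circ(\psi_h\circ\psi_l)$ with the help of \eqref{eq: linear},
we find
$$
 \omega(gh,l)+\omega(g,h)\circ\psi_l\,\equiv\,\omega(g,hl)+\rho(g)\,\omega(h,l)\pmod{\qq^{2a}}.
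$$
Thus, $\omega$ is a Hochschild $2$-cocycle with values in the bimodule $\mathcal{T}(N_a)$.
Hochschild cohomology of $\Gamma$ is group cohomology for the conjugation action.
Since \eqref{eq: vanishing} is zero, there exist $e_g\in\qq^{a-d}\otimes V$ with
$$
 \omega(g,h)\,\equiv\,\rho(g)e_h-e_{gh}+e_g\circ\psi_h\pmod{\qq^{a+1}}.
$$
By \eqref{eq: linear} and because $2(a-d)\geq a+1$, the defect of $\psi-e$ vanishes modulo $\qq^{a+1}$.
As $a-d\geq d+2$, this system is again congruent to $\phi$ modulo $\qq^{d+2}$.

Repeating this, we get a convergent sequence of systems.
Its limit $\psi$ is an action of level $q$ with $\psi\equiv\phi\pmod{\mm^{m+1}}$.
By Nakayama's lemma, $\mm^m\subseteq I(\psi_g-u)$ for $g\neq1$, so $\psi$ is very small.
\end{proof}

\begin{Corollary}\label{cor: level}
If $\rho$ has vanishing norms, then, for every $q$, it is the tangent representation of a very small
$\Gamma$-action of level $q$.
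\end{Corollary}

\begin{proof}
Apply Proposition \ref{prop: approximate} with a level that is at least $(2d+2)d\nu q$, regard the result as a
system of level $q$, and apply Proposition \ref{prop: exact}.
\end{proof}

\section{The classification}
\label{sec: classification}
In this section, we add the infinitesimal part to the actions of Corollary \ref{cor: level} and deduce the main
theorem.

\subsection{Actions of $\balpha_{p^n}\rtimes\Gamma$}

\begin{Proposition}\label{prop: existence}
Let $G=\balpha_{p^n}\rtimes\Gamma$ be any semidirect product, and let $\rho:\Gamma\to\GL(V)$ have vanishing norms.
Then $G$ has a very small action whose tangent representation is the composition $G\to\Gamma\to\GL(V)$.
For each $q\geq p^n$, this action can be chosen to be linear modulo $\mm^q$.
\end{Proposition}

\begin{proof}
Let $\phi$ be a very small $\Gamma$-action of level $q$ with tangent representation $\rho$, and choose $m\geq1$ with
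$\mm^m\subseteq I(\phi_g-u)$ for all $g\neq1$.
We may assume $n\geq1$.

Let $\mathcal{H}$ be the $k$-vector space of homomorphisms from $\balpha_{p^n}$ to the vector group $V$.
These are the maps $x\mapsto\sum_{i<n}x^{p^i}w_i$ with $w_i\in V$.
Writing $x\mapsto gx$ for the action of $g\in\Gamma$ on $\balpha_{p^n}$, we let $\Gamma$ act on $\mathcal{H}$ by
$(g\beta)(x):=\rho(g)\beta(g^{-1}x)$.
We call $\beta\in(\mm\cap S_q)\otimes\mathcal{H}$ \emph{equivariant} if $\beta\circ\phi_g=g\beta$ for all $g$, where
composition acts on the first factor and $g$ on the second.

Given such a $\beta$ and a point $x$ of $\balpha_{p^n}$, set
$$
 \tau_x\,:=\,u+\beta(x).
$$
The entries of $\beta(x)$ are divisible by $x$, and $x^q=0$.
Therefore, $f\circ\tau_x=f$ for all $f\in S_q$.
It follows that $\tau_x\circ\tau_{x'}=\tau_{x+x'}$ and that
$$
 \phi_g\circ\tau_x\,=\,\phi_g+\rho(g)\beta(x)\,=\,\phi_g+(g\beta)(gx)\,=\,\tau_{gx}\circ\phi_g.
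$$
Hence, $\tau$ and $\phi$ define an action of $G$.
It fixes the closed point, and modulo $\mm^q$ it is the linear action given by $\rho$.
By Lemma \ref{lem: criterion}, it is very small if $I(\dot\beta)$ is $\mm$-primary, where $\dot\beta\in S\otimes V$
denotes the coefficient of $x$ in $\beta(x)$.

It remains to find such a $\beta$.
For $w\in V$, let $\beta_w\in\mathcal{H}$ be the map $x\mapsto xw$.
For $F\in S[X_1,\dots,X_d]$, set
$$
 \beta(F,w)\,:=\,\sum_{g\in\Gamma}F(\phi_g)^q\cdot g^{-1}\beta_w.
$$
If $F$ is a monomial of positive degree, then $\beta(F,w)$ is equivariant.
Let $\beta_1,\dots,\beta_s$ be the elements obtained from the monomials of degree between $m$ and $m+\nu$ and from a
basis of $V$.
Given a place, let $F$ be as in Lemma \ref{lem: separate}.
Then $\beta(F,w)=F(u)^q\beta_w$ is an $S$-linear combination of the $\beta_j$.
Thus,
$$
 F(u)^q\cdot V\,\subseteq\,S\dot\beta_1+\dots+S\dot\beta_s
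 \qquad\text{and}\qquad|F(u)^q|\,\geq\,r^{q\nu m}.
$$
By Lemma \ref{lem: general}, the ideal $I(\dot\beta)$ is $\mm$-primary for some $k$-linear combination $\beta$ of the
$\beta_j$.
\end{proof}

\begin{Theorem}\label{thm: main}
Let $G=G^\circ\rtimes\Gamma$ be a finite group scheme over $k$ and let $d\geq2$.
Assume that $p=2$ or that $G^\circ$ is commutative.
Then $G$ has a very small action on $\Spec k[[u_1,\dots,u_d]]$ if and only if
\begin{enumerate}
\item $G$ is linearly reductive and has a very small linear action in dimension $d$, or
\item $G^\circ\cong\balpha_{p^n}$ for some $n\geq0$ and $\Gamma$ has a $d$-dimensional representation with vanishing
norms.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition (1) is clearly sufficient, and so is (2) by Proposition \ref{prop: existence}.
Conversely, let $G$ have a very small action.
If $G$ is linearly reductive, then (1) holds by Proposition \ref{prop: LMM}.
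Otherwise, $G^\circ$ is unipotent by Theorem \ref{thm: dichotomy}.
Then $G^\circ\cong\balpha_{p^n}$ by Theorem \ref{thm: unipotent}, and the tangent representation of $\Gamma$ has
vanishing norms by Lemma \ref{lem: norms}.
\end{proof}

\subsection{Consequences}
In characteristic $2$, the same proof determines the tangent representations, because a unipotent $G^\circ$ acts
trivially on the tangent space by Theorem \ref{thm: unipotent}.

\begin{Corollary}
Let $p=2$, let $G$ be a finite group scheme that is not linearly reductive, and let $\rho:G\to\GL_d$ be a
representation.
Then $\rho$ is the tangent representation of a very small action if and only if
\begin{enumerate}
\item $G^\circ\cong\balpha_{2^n}$ for some $n\geq0$,
\item the kernel of $\rho$ contains $G^\circ$ and all involutions of $\Gamma$, and
\item no element of odd prime order of $\Gamma$ has the eigenvalue $1$.\qed
\end{enumerate}
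\end{Corollary}

\begin{Corollary}
For every $d\geq2$, the commutative group schemes with a very small action in dimension $d$ are
\begin{enumerate}
\item the $\bmu_m$ with $m\geq1$, and
\item the $\balpha_{p^n}\times P\times\bC_m$, where $n\geq0$, $P$ is an abelian $p$-group, and $p\nmid m$.
\end{enumerate}
\end{Corollary}

\begin{proof}
A commutative and linearly reductive group scheme is diagonalisable.
If it has a very small linear action, then it acts faithfully on a line, so it is some $\bmu_m$.
We apply this to $G$ in Case (1) of Theorem \ref{thm: main}, and to the prime-to-$p$ part of $\Gamma$ in Case (2).
For the converse, let $\bmu_m$ and $\bC_m$ act on $V$ faithfully by scalars, and let $P$ act trivially.
\end{proof}

\begin{Example}
Let $d=2$ and let $p$ be odd.
Then $(\rho(g)-1)^{p-1}=0$ for every $g$ of order $p$, so only the elements of prime order $\ell\neq p$ impose a
condition.
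It holds whenever the image of $\rho$ lies in $\SL_2(k)$ and the kernel is a $p$-group.
Thus, if $\Gamma$ is an extension of $\SL_2(\FF_{p^a})$ by a $p$-group, then every semidirect product
$\balpha_{p^n}\rtimes\Gamma$ is the group scheme of a quotient surface singularity.
\end{Example}

\begin{Corollary}
Let $G$ satisfy (1) or (2) of Theorem \ref{thm: main}.
Up to changes of coordinates, $G$ has only finitely many very small actions in dimension $d$ if and only if it is
linearly reductive.
\end{Corollary}

\begin{proof}
If $G$ is linearly reductive, then these actions are linearisable, and $G$ has finitely many representations of
dimension $d$.
Otherwise, $G$ is as in (2) and contains a subgroup scheme $C$ isomorphic to $\balpha_p$ or $\bC_p$.
This $C$ fixes a line of $V$ pointwise.
So for the actions of Proposition \ref{prop: existence}, the fixed scheme of $C$ has finite length at least $q$, and
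$q$ can be arbitrarily large.
\end{proof}

\section{Non-commutative identity components}
\label{sec: noncommutative}
In this section, we show that the commutativity of $G^\circ$ is not automatic if $p\geq5$.
Let $G=\Spec k[x]/(x^{p^3})$ with the non-commutative group law
$$
 x*y\,:=\,x+y+x^py^{p^2}.
$$
Gouthier \cite{GouthierRational} gave generically free rational actions of such group schemes on curves.
We need one that is regular at a point and fixes it.

\begin{Proposition}
If $p\geq5$, then $G$ has a very small action in every dimension $d\geq2$.
\end{Proposition}

\begin{proof}
Let $\OO:=k[[t]]$, $L:=k((t))$, and $s:=t^{-1}$.
Set
$$
 f:=\tfrac12s^{p+2},\quad g:=-\tfrac16s^{2p+3},\quad
 w:=-s^{p+1}+f^p+g^{p^2},\quad b:=w^p-g^{p^3}.
$$
As $w$ is not a $p$-th power, it generates $L$ over $L^{p^3}$, with degree $p^3$.
So there is a homomorphism of $L^{p^3}$-algebras
$$
 a\,:\,L\,\to\,L[x]/(x^{p^3}),\qquad w\,\mapsto\,w+x+b\,x^{p^2}.
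$$
We have $a(b)=b+x^p$.
Applying $a$ first with the variable $y$ and then with the variable $x$ therefore sends $w$ to
$w+(x*y)+b\,(x*y)^{p^2}$.
Hence, $a$ is a coaction, and we write $a=\sum_ix^iD_i$.

We claim that $D_is\in\OO$ for all $i>0$.
Assume that this holds for $0<i<l$.
From
\begin{equation}\label{eq: coaction}
 a(t)\,=\,t\,\Big(1+t\sum_{i>0}x^iD_is\Big)^{-1}
\end{equation}
and $\OO=\OO^{p^3}[t]$, we see that $D_i\OO\subseteq\OO$ for $i<l$.
If $l$ is not a power of $p$, then $D_ls\in\OO$ follows from \eqref{eq: triangular}.
It remains to treat $l=1,p,p^2$.
We use the Leibniz rule, together with $D_{pi}(h^p)=(D_ih)^p$ and $D_i(h^p)=0$ for $p\nmid i$.

For $0<i<p$, we have $D_iw=-s^pD_is$.
Thus, $D_is=0$ for $1<i<p$, and
$$
 D_1s=-s^{-p},\qquad D_1f=-s,\qquad D_1g=f.
$$
Next, $0=D_pw=-s^pD_ps-s(D_1s)^p+(D_1f)^p$ gives
$$
 D_ps\,=\,-1+s^{1-p-p^2}\,\in\,\OO,
$$
and therefore
$$
 D_pf\,=\,s^{p+1}D_ps+\tfrac12s^2(D_1s)^p\,=\,-s^{p+1}+\tfrac12s^{2-p^2}.
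$$
Finally, we compare the two expressions
$$
 -D_{p^2}(s^{p+1})+(D_pf)^p+(D_1g)^{p^2}\,=\,D_{p^2}w\,=\,b\,=\,-s^{p^2+p}+f^{p^2}.
$$
The poles cancel, and we are left with
$$
 \tfrac12s^{2p-p^3}\,=\,D_{p^2}(s^{p+1})\,=\,s^pD_{p^2}s+\sum_{j=1}^p(D_js)^p\,D_{p^2-pj}s.
$$
The last sum lies in $s\OO$, so $D_{p^2}s\in\OO$.
This proves the claim.

By \eqref{eq: coaction}, the coaction $a$ preserves $\OO$ and the ideal $(t)$, and $D_1t=t^{p+2}$.
The diagonal action on $k[[u_1,\dots,u_d]]$ thus fixes the closed point and satisfies
$I(D_1u)=(u_1^{p+2},\dots,u_d^{p+2})$.
It is very small by Lemma \ref{lem: criterion}.
\end{proof}

The denominator $2$ in this construction cannot be avoided, by Theorem \ref{thm: unipotent}.
We do not know whether the same is true of the denominator $3$.

\begin{Question}
Let $p$ be odd.
Which non-commutative infinitesimal group schemes have very small actions?
Are there any if $p=3$?
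\end{Question}

\end{document}
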